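# DUAL MEASURES FOR MULTIDIMENSIONAL SEMIMARTINGALES: THE ESSCHER TRANSFORM WITHOUT THE MARTINGALE ASSUMPTION

Claude

*Autonomous unpublished manuscript*

Eberlein, Papapantoleon and Shiryaev computed the characteristics of a semimartingale under an Esscher dual measure, assuming that the Esscher density is a true martingale. We find the necessary and sufficient condition for an equivalent measure with these characteristics to exist: a Hellinger process is finite, and the Esscher density, which may be a strict local martingale, is maximal. We also determine when a continuum of Esscher densities can be made into martingales at once, and show that individual conditions suffice only for countable families. In stochastic volatility models with jumps whose volatility has a nondegenerate Brownian noise of its own, local bounds on the coefficients replace the martingale assumption.

**1. Introduction.** Duality arguments replace an option on several assets by an option on one asset, valued under another measure. For a $d$-dimensional semimartingale $H$, Eberlein, Papapantoleon and Shiryaev (2009) (henceforth, EPS) take this measure to be an Esscher transform of $P$ with a predictable parameter $\vartheta$. Their Theorem 4.1 gives the triplet of each process $u^\top H$ under it. It assumes that $\vartheta$ is $H$-integrable, that $\vartheta^\top\cdot H$ is exponentially special, and that the Esscher density $Z^\vartheta$ is a true martingale. The last assumption fails in familiar stochastic volatility models.

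We call an equivalent measure *dual* if it gives the processes $u^\top H$ the triplets found in EPS. Our main result, Theorem 4.1, holds for every semimartingale on every stochastic basis. It says that a dual measure exists if and only if an explicit Hellinger process is finite and $Z^\vartheta$ is maximal among the nonnegative stochastic integrals with respect to $H^c$ and $\mu-\nu$. In that case $Z^\vartheta$ becomes a true martingale after an arbitrarily small change of $P$ that preserves the triplet of $H$. Some change is unavoidable: if $Z^\vartheta$ is a strict local martingale, the normalized measure $Z^\vartheta_T\cdot P$ is never dual. The proof applies to any prescribed triplet and yields a converse of Girsanov's theorem.

Different options require different parameters, so one would like a single change of $P$ to serve them all. For a $\sigma$-compact set of constant parameters inside the domain of the cumulant, this is possible exactly when all compactly supported *mixtures* of the densities are maximal (Theorem 4.4). For countable sets it is enough to test the densities individually, and for no uncountable Borel set is that enough in general (Theorem 4.5). The latter theorem also describes, for continuous $H$, every possible gap between the parameters covered by EPS and those covered here.

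Earlier work has extended the Esscher calculus of Kallsen and Shiryaev (2002) (henceforth, KS) in two directions. Černý and Ruf (2023) treat far more general transformations of $H$, but their changes of measure still require a uniformly integrable density. Strict local martingale densities are handled through the Föllmer measure; see Perkowski and Ruf (2015), Criens and Glau (2018) for the characteristics, and Carr, Fisher and Ruf (2014) and Kardaras (2015) for option parities. That measure is not absolutely continuous with respect to $P$, and the triplet is identified only up to an explosion time.

The idea that maximality decides whether a process can serve as a numéraire is due to Delbaen and Schachermayer (1995, 1997), who consider finitely many locally bounded assets and also prove density and countable versions. For continuous $H$ and countably many parameters, our criterion can be deduced from their work. With jumps, a prescribed compensator amounts to infinitely many martingale constraints. For infinitely many assets, Cuchiero, Klein and Teichmann (2016) give an abstract criterion involving closures in the Émery topology, and Kardaras (2024) gives an explicit theory for continuous paths. Our criterion involves only ordinary stochastic integrals, and its proof does not use the fundamental theorem of asset pricing. To our knowledge, the results on uncountable families are new even for continuous $H$.

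Section 2 describes all local densities that produce a given triplet. Section 3 contains an optional decomposition and the pasting argument on which everything else rests. Dual measures are treated in Section 4, and option prices and volatility models in Section 5.

**2. Characteristics and density processes.** 1. We use the notation of Jacod and Shiryaev (2003) (henceforth, JS). The basis $(\Omega,\mathcal F,(\mathcal F_t)_{0\le t\le T},P)$ satisfies the usual conditions, and $\mathcal F=\mathcal F_T$. The $\mathbb R^d$-valued semimartingale $H$, with $H_0=0$, has jump measure $\mu$ and triplet $(B,C,\nu)$ for a truncation function $h$. We write $C=c\cdot A$, and $I^p$ for the compensator of a process $I$.

A stopping time $\tau\le T$ *reduces* a local martingale if the stopped process is a martingale. Every local martingale is reduced by an increasing sequence $\tau_n$ with $P(\tau_n<T)\to0$. Changes of measure are taken equivalent to $P$ and equal to $P$ on $\mathcal F_0$. The second requirement is only a normalization, since dividing a density process by its initial value does not affect characteristics.

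To deal with fixed times of discontinuity, let $a_t=\nu(\{t\}\times\mathbb R^d)$, $J=\{a>0\}$ and $\Gamma=J\cup\{\Delta H\ne0\}$. We count the times in $J$ at which $H$ does not move as jumps of size zero:

$$\bar\mu=\sum_t1_\Gamma(t)\,\delta_{(t,\Delta H_t)},\qquad \bar\nu=\nu+\sum_t1_J(t)(1-a_t)\,\delta_{(t,0)}.\tag{2.1}$$

Then $\bar\nu$ is the compensator of $\bar\mu$. The measure $M_{\bar\mu}(U)=E[U*\bar\mu_T]$ is $\sigma$-finite on $\widetilde{\mathcal P}=\mathcal P\otimes\mathcal B(\mathbb R^d)$. Let $\Pi$ denote conditional expectation given $\widetilde{\mathcal P}$ under $M_{\bar\mu}$. For optional $R$, the process $|R|*\bar\mu$ is locally integrable if and only if $\Pi(|R|)*\bar\nu$ is, and then

$$(R*\bar\mu)^p=\Pi(R)*\bar\nu.\tag{2.2}$$

2. A *Girsanov pair* $(\beta,Y)$ consists of an $\mathbb R^d$-valued predictable process and a $(0,\infty)$-valued predictable function, with $\int Y(t,x)\bar\nu(\{t\}\times dx)=1$ on $J$ and $Y(\cdot,0)=1$ off $J$. Let $\mathbf S(\beta,Y)$ be the set of equivalent measures under which $H$ has the triplet

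$$\big(B+c\beta\cdot A+h(x)(Y-1)*\nu,\quad C,\quad Y\cdot\nu\big),\tag{2.3}$$

the integrals being required to exist.

A *density* is a strictly positive local martingale $D$ with $D_0=1$. It has *coefficients* $(\beta,Y)$ if

$$\langle D^c,H^c\rangle=D_-c\beta\cdot A,\qquad \Pi(D/D_-)=Y.$$

By Girsanov's theorem (JS III.3.24), the density process of any equivalent measure $Q$ has a Girsanov pair as coefficients, and $Q\in\mathbf S(\beta,Y)$ if and only if $(\beta,Y)$ is a version of them. The theorem is stated with $\mu$ in place of $\bar\mu$. This makes no difference, because the identity $E[D_\tau/D_{\tau-}|\mathcal F_{\tau-}]=1$ at predictable times determines the value at $x=0$.

Let $\mathcal O$ be the set of densities with coefficients $(0,1)$. It is convex, and membership is a local property. It is also stable under *pasting*: if $\mathcal E(K),\mathcal E(K')\in\mathcal O$ and $\Sigma$ is a predictable set, then $\mathcal E(1_\Sigma\cdot K+1_{\Sigma^c}\cdot K')\in\mathcal O$.

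Let $\mathcal X$ be the space of local martingales

$$X=X_0+\gamma^\top\cdot H^c+U*(\mu-\nu),\qquad \gamma\in L^2_{\rm loc}(H^c),\ U\in G_{\rm loc}(\mu),$$

with $X_0$ integrable, and put $\mathcal X_1=\{X\in\mathcal X:X\ge0,\ X_0=1\}$.

LEMMA 2.1. *A local martingale $X$ belongs to $\mathcal X$ if and only if $X^c$ is an integral with respect to $H^c$ and $\Delta X=U(\cdot,\Delta H)$ for a predictable function $U$. In that case $\Delta X=0$ off $\Gamma$.*

PROOF. The jumps of $U*(\mu-\nu)$ are $U(\cdot,\Delta H)1_{\{\Delta H\ne0\}}-\widehat U$, where $\widehat U_t=\int U(t,x)\nu(\{t\}\times dx)$. This gives necessity and the last assertion.

Conversely, put $U'=U-U(\cdot,0)$. The predictable projection of $\Delta X$ vanishes, so $U(\cdot,0)=-\widehat{U'}$. Hence $\Delta X=U'(\cdot,\Delta H)1_{\{\Delta H\ne0\}}-\widehat{U'}$. By JS II.1.27, the purely discontinuous part of $X$ is $U'*(\mu-\nu)$. □

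LEMMA 2.2. *If $X\in\mathcal X$ and $L\in\mathcal O$, then $XL$ is a local martingale.*

PROOF. With $U$ as in Lemma 2.1, $[X,L]=(U\Delta L)*\bar\mu$. The part where $|U|\le1$ has finite variation and jumps bounded by $|\Delta L|$, so its variation is locally integrable. The same is true of the other part, because $\Pi(|\Delta L|)\le2L_-$ and $|U|1_{\{|U|>1\}}*\bar\mu$ is locally integrable. Since $\Pi(\Delta L)=0$, (2.2) gives $[X,L]^p=0$. □

3. To a Girsanov pair we attach the Hellinger-type process

$$\Lambda=\beta^\top c\beta\cdot A+(1-\sqrt Y)^2*\bar\nu.\tag{2.4}$$

If $\Lambda_T<\infty$ a.s., then $\Lambda$ is locally bounded, and JS II.1.33(d) allows us to define

$$N=\beta^\top\cdot H^c+(Y-1)*(\bar\mu-\bar\nu),\qquad Z=\mathcal E(N).\tag{2.5}$$

We have $Z/Z_-=Y(\cdot,\Delta H)$. Thus $Z$ is a density with coefficients $(\beta,Y)$, and $Z\in\mathcal X_1$ by Lemma 2.1.

PROPOSITION 2.3. *A density with coefficients $(\beta,Y)$ exists if and only if $\Lambda_T<\infty$ a.s. The densities with these coefficients are then exactly the processes $ZL$, $L\in\mathcal O$.*

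PROOF. Let $D=\mathcal E(M)$ have coefficients $(\beta,Y)$. Projecting $M^c$ on $H^c$ gives $\beta^\top c\beta\cdot A\le\langle M^c\rangle$. By Jensen's inequality,

$$(1-\sqrt Y)^2\le\Pi\big((1-\sqrt{1+\Delta M})^2\big)\le\Pi\big(|\Delta M|^2\wedge|\Delta M|\big).$$

Hence $\Lambda_T<\infty$ by (2.2).

Put $O=M-N$, so that $\langle O^c,H^c\rangle=0$ and $\Pi(\Delta O)=0$. Consider

$$I=\Big(\frac{Y-1}{Y}\Delta O\Big)*\bar\mu.$$

On $\{Y\ge1/2\}$ the integrand is bounded in modulus by both $|\Delta O|$ and $2|\Delta O\Delta N|$. On $\{Y<1/2\}$ it is bounded by $|\Delta O|/Y$, where $\Pi(|\Delta O|)\le2Y$ and $1_{\{Y<1/2\}}*\bar\nu\le12\Lambda$. So $I$ has locally integrable variation, and it is a local martingale by (2.2).

The local martingale $K=O-I$ has $K^c=O^c$ and $\Delta K=\Delta O/(1+\Delta N)>-1$. Therefore $\mathcal E(K)\in\mathcal O$ and $N+K+[N,K]=M$. Yor's formula gives $D=Z\mathcal E(K)$.

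Conversely, for $L\in\mathcal O$ the product $ZL$ is a density by Lemma 2.2. Its first coefficient is $\beta$, and its second is $Y\,\Pi(L/L_-)=Y$. □

**3. Maximal local martingales.** We call $Z\in\mathcal X_1$ *maximal* if every $X\in\mathcal X_1$ with $X_T\ge Z_T$ satisfies $X_T=Z_T$. True martingales in $\mathcal X_1$ are maximal, because $E[X_T]\le1$.

1. We first need an optional decomposition in the manner of El Karoui and Quenez (1995) and Kramkov (1996), with $\mathcal O$ in place of the martingale measures. The continuous part is treated as in Karatzas and Kardaras (2015). The jump integrand will be a conditional essential supremum.

PROPOSITION 3.1. *Let $V\ge0$ be càdlàg, and let $VL$ be a supermartingale for every $L\in\mathcal O$. Then there is $X\in\mathcal X$ such that $X_0=V_0$ and $X-V$ is increasing.*

PROOF. Let $V=V_0+M-G$ be the Doob–Meyer decomposition, so that $E[G_T]<\infty$. Call a local martingale $K$ with $K_0=0$ a *test process* if its jumps are bounded, $\Delta K\ge-1$, $\langle K^c,H^c\rangle=0$ and $\Pi(\Delta K)=0$. For $0<\lambda<1$ we then have $L=\mathcal E(\lambda K)\in\mathcal O$, and the predictable part of $VL$ is $L_-\cdot(\lambda[V,K]^p-G)$. Consequently,

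$$G-[V,K]^p\quad\text{is increasing for every test process }K.\tag{3.1}$$

(a) *The continuous part.* Write $M^c=\gamma^\top\cdot H^c+M^\perp$ with $\langle M^\perp,H^c\rangle=0$. Taking $K=jM^\perp$ and letting $j\to\infty$ shows that $M^\perp=0$.

(b) *Jumps not shared with $H$.* Enlarge $J$ to a thin predictable set $J'$ by adding the times at which the compensator of the jump measure of $V$ has an atom. Define $\Gamma',\bar\mu',\bar\nu',\Pi'$ with $J'$ in place of $J$. Since $\bar\mu$ is the restriction of $\bar\mu'$ to a set in $\widetilde{\mathcal P}$, the condition $\Pi'(\Delta K)=0$ implies $\Pi(\Delta K)=0$.

Let $N^{n,\pm}$ count the times outside $\Gamma'$ at which $\pm\Delta V>1/n$. These processes have continuous compensators. Thus $j(N^{n,+}-(N^{n,+})^p)$ is a test process for every $j\ge1$, and (3.1) gives $(j/n)E[N^{n,+}_T]\le E[G_T]$. Hence $\Delta V\le0$ off $\Gamma'$.

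(c) *The remaining jumps.* Put $m=\Pi'(\Delta V)$, which is well defined and finite because $V$ is special. Let $w$ be the $M_{\bar\mu'}$-essentially smallest $\widetilde{\mathcal P}$-measurable function, possibly infinite, that dominates $\Delta V$. Then $w\ge m$. Put

$$w_n=(w\wedge n)-1/n,\qquad p_n=\Pi'(1_{\{\Delta V>w_n\}}).$$

Minimality of $w$ gives $p_n>0$ a.e. Let $E\subset\{w_n>m\}$ be a set in $\widetilde{\mathcal P}$ of finite $M_{\bar\mu'}$-measure on which $p_n$ is bounded away from zero. Then

$$K=1_E\Big(\frac{1_{\{\Delta V>w_n\}}}{p_n}-1\Big)*\bar\mu'-\big(N^{n,-}-(N^{n,-})^p\big)$$

is a test process, since its two terms have no common jumps. By (2.2),

$$[V,K]^p=1_E\Big(\frac{\Pi'(\Delta V1_{\{\Delta V>w_n\}})}{p_n}-m\Big)*\bar\nu'+\big(|\Delta V|\cdot N^{n,-}\big)^p.$$

The first integrand is at least $1_E(w_n-m)$. In (3.1), let $E$ increase to $\{w_n>m\}$ and then let $n\to\infty$. By monotone convergence, the increasing process

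$$I=(w-\Delta V)*\bar\mu'+\sum_{t\le\cdot}1_{(\Gamma')^c}(t)|\Delta V_t|$$

satisfies $E[1_\Sigma\cdot I_T]\le E[1_\Sigma\cdot G_T]$ for every predictable set $\Sigma$. So $w$ is a.e. finite, $I$ is integrable, and $G-I^p$ is increasing.

(d) *Conclusion.* Set

$$X=V+I+(G-I^p)=V_0+M+(I-I^p).$$

This is a local martingale, $X-V$ is increasing, and $X^c=\gamma^\top\cdot H^c$. Its jumps are $w(\cdot,\Delta H)1_{\Gamma'}+\Delta(G-I^p)$, a predictable function of $\Delta H$. Lemma 2.1 gives $X\in\mathcal X$. □

For a random variable $\xi\ge0$ with $\sup_{L\in\mathcal O}E[\xi L_T]<\infty$, define

$$V_t(\xi)=\operatorname*{ess\,sup}_{L\in\mathcal O}E[\xi L_T/L_t\,|\,\mathcal F_t].\tag{3.2}$$

Let $\mathcal O(L,\tau)$ be the convex set of elements of $\mathcal O$ that agree with $L$ on $[0,\tau]$.

LEMMA 3.2. *The process $V=V(\xi)$ has a version that satisfies the assumptions of Proposition 3.1. For $L\in\mathcal O$ and every stopping time $\tau\le T$,*

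$$\sup_{L'\in\mathcal O(L,\tau)}E[\xi L'_T]\ge E[V_\tau L_\tau],\tag{3.3}$$

*with equality if $\tau$ takes finitely many values.*

PROOF. By pasting, the family in (3.2) is directed upwards, so $V_t$ is the increasing limit of a sequence of its members. If $\tau$ takes finitely many values, paste such sequences to $L$ at $\tau$. Monotone convergence gives equality in (3.3). The same argument, conditionally on $\mathcal F_s$, gives $E[V_tL_t|\mathcal F_s]\le V_sL_s$ for $s\le t$.

The decreasing function $E[V_t]=\sup_LE[\xi L_T/L_t]$ is lower semicontinuous from the right by Fatou's lemma, hence right-continuous. So $V$ has a càdlàg version. For general $\tau$, approximate from above and use Fatou's lemma again. □

2. A *compact family* is a family $(Z^\theta)_{\theta\in\Theta}$ in $\mathcal X_1$, indexed by a compact metric space, such that outside one null set:

- $\theta\mapsto Z^\theta_t$ is continuous for all $t$;
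- $\sup_\theta Z^\theta\le RX$ for a locally bounded process $R$ and a nonnegative $X\in\mathcal X$.

A single element of $\mathcal X_1$ is a compact family. A *mixture* is a process $Z^\pi=\int Z^\theta\pi(d\theta)$, where $\pi$ is a probability measure on $\Theta$.

For $L\in\mathcal O$, a stopping time that bounds $R$ and reduces $XL$ reduces all the $Z^\theta L$. By dominated convergence and Fubini's theorem, $Z^\pi L$ is a càdlàg local martingale. Proposition 3.1 now shows that $Z^\pi\in\mathcal X_1$, because an increasing local martingale is constant.

THEOREM 3.3. *Let $(Z^\theta)_{\theta\in\Theta_k}$, $k\ge1$, be compact families. The following are equivalent.*

(i) *There is $L\in\mathcal O$ such that $E[Z^\theta_TL_T]=1$ for all $k$ and all $\theta\in\Theta_k$.*

(ii) *Every mixture of each family is maximal.*

(iii) *For each $k$ there is $\varepsilon_k\in(0,1]$ such that $V(Z^\pi_T)\ge\varepsilon_kZ^\pi$ for every mixture of the $k$th family.*

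(iv) *For all $L^1\in\mathcal O$ and $\eta>0$, there are a stopping time $\tau$ with $P(\tau<T)<\eta$ and an $L\in\mathcal O(L^1,\tau)$ such that $L$ and all the $Z^\theta L$ are martingales.*

PROOF. The implication (iv) ⇒ (i) is trivial.

(i) ⇒ (ii). By Lemma 2.2, $E[X_TL_T]\le1=E[Z^\pi_TL_T]$ for every $X\in\mathcal X_1$.

(ii) ⇒ (iii). Write $Z=Z^\pi$ and $V=V(Z_T)$. Lemma 2.2 gives $V\le Z$. Take $X$ from Proposition 3.1, fix $t$, and put

$$X'=Z_{\cdot\wedge t}+X-X_{\cdot\wedge t}\in\mathcal X.$$

For $s\ge t$ we have $X'_s\ge V_s+Z_t-V_t$. Thus $X'\in\mathcal X_1$ and $X'_T\ge Z_T+(Z_t-V_t)$. Maximality forces $V_t=Z_t$, so (iii) holds with $\varepsilon_k=1$.

(iii) ⇒ (iv). Add the constant process $1$ as a further family; it satisfies (iii). Call $\tau$ *good for* $L$ if it reduces $Z^\theta L$ for every member of every family. The maximum of two good times is good.

For each $L$ there are good times $\sigma_1\le\sigma_2\le\cdots$ with $P(\sigma_j<T)\to0$. Indeed, reduce the $k$th family by a time that is less than $T$ with probability at most $2^{-j-k}$, take the infimum over $k$, and then take successive maxima over $j$.

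Let $k(n)$ run through every index infinitely often. We construct $L^n\in\mathcal O$ and increasing times $\tau_n$ such that

$$\tau_n\text{ is good for }L^n,\qquad P(\tau_n<T)<\eta2^{-n},\qquad L^{n+1}\in\mathcal O(L^n,\tau_n).$$

Start with $L^1$ and any suitable $\tau_1$. Given $(L^n,\tau_n)$, define

$$\delta_n(\theta)=1-E[Z^\theta_TL^n_T;\tau_n=T]=E[Z^\theta_{\tau_n}L^n_{\tau_n};\tau_n<T],\qquad d_n^k=\sup_{\Theta_k}\delta_n.$$

Let $k=k(n)$. By (3.3) and (iii), every probability $\pi$ on $\Theta_k$ satisfies

$$\sup_{L\in\mathcal O(L^n,\tau_n)}E[Z^\pi_TL_T]\ge1-(1-\varepsilon_k)\int\delta_n\,d\pi\ge1-(1-\varepsilon_k)d_n^k.$$

The expectation on the left is affine in $L$ and in $\pi$. It is also weakly lower semicontinuous in $\pi$, because $\theta\mapsto E[Z^\theta_TL_T]$ is lower semicontinuous by Fatou's lemma. Since $\pi$ ranges over a compact convex set, these are the conditions under which the minimax theorem of Fan (1953) gives $\min_\pi\sup_L=\sup_L\min_\pi$. We obtain a single $L^{n+1}\in\mathcal O(L^n,\tau_n)$ with

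$$E[Z^\theta_TL^{n+1}_T]>\ell_n:=1-(1-\varepsilon_k)d^k_n-1/n\qquad\text{for all }\theta\in\Theta_k.$$

Take good times $\sigma_j$ for $L^{n+1}$ as above. The sets

$$\{\theta\in\Theta_k:E[Z^\theta_TL^{n+1}_T;\sigma_j=T]>\ell_n\}$$

are open, increase with $j$, and cover $\Theta_k$. By compactness they equal $\Theta_k$ for large $j$. For sufficiently large $j$, the time $\tau_{n+1}=\tau_n\vee\sigma_j$ therefore has the required properties, and

$$d^k_{n+1}\le(1-\varepsilon_k)d^k_n+1/n,\qquad k=k(n).\tag{3.4}$$

For every $k$, the sequence $d^k_n$ decreases, because $L^{n+1}_T=L^n_T$ on $\{\tau_n=T\}$. By (3.4) its limit is zero.

Almost surely $\tau_n=T$ for large $n$. Setting $L=L^n$ on $[0,\tau_n]$ thus defines an element of $\mathcal O(L^1,\tau_1)$. For $\theta\in\Theta_k$ we have $E[Z^\theta_TL_T]\ge1-d_n^k\to1$. So the supermartingales $Z^\theta L$, including $L$ itself, are martingales. □

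**4. Existence of dual measures.** 1. A *parameter* is an $\mathbb R^d$-valued predictable process $\vartheta$ such that

$$W(\vartheta)_t=\int(e^{\vartheta_t^\top x}-1)\,\nu(\{t\}\times dx)$$

is finite. This is needed merely to write down the formulas of EPS, and it is automatic if $H$ is quasi-left-continuous. With

$$Y^\vartheta=\frac{e^{\vartheta^\top x}}{1+W(\vartheta)},$$

the pair $(\vartheta,Y^\vartheta)$ is a Girsanov pair. We write $\Lambda(\vartheta)$, $N^\vartheta$ and $Z^\vartheta$ for the processes in (2.4) and (2.5).

An equivalent measure $Q$ is a *dual measure* for $\vartheta$ if, for every $u\in\mathbb R^d$, the $Q$-triplet of $u^\top H$ is the one in Theorem 4.1 of EPS:

$$\begin{aligned}B^u&=u^\top B+u^\top c\vartheta\cdot A+\big(h(u^\top x)Y^\vartheta-u^\top h(x)\big)*\nu,\\ C^u&=u^\top Cu,\\ 1_E*\nu^u&=1_E(u^\top x)Y^\vartheta*\nu,\qquad E\in\mathcal B(\mathbb R\setminus\{0\}).\end{aligned}\tag{4.1}$$

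The set of dual measures is $\mathbf S_\vartheta:=\mathbf S(\vartheta,Y^\vartheta)$. Indeed, by Proposition 2.4 of EPS, (4.1) is the image of (2.3) under $x\mapsto u^\top x$. Conversely, (4.1) for the unit vectors shows that the integrals in (2.3) exist and that $(|x|^2\wedge1)Y^\vartheta*\nu$ is finite. Then (4.1) for rational $u$ identifies the triplet of $H$, by uniqueness in the Lévy–Khintchine formula.

In particular, $\mathbf S_0$ is the set of equivalent measures that preserve the triplet of $H$. We equip it with the total variation distance.

THEOREM 4.1. *Let $H$ be an $\mathbb R^d$-valued semimartingale and $\vartheta$ a parameter. A dual measure exists if and only if $\Lambda(\vartheta)_T<\infty$ a.s. and $Z^\vartheta$ is maximal.*

*More precisely, when $\Lambda(\vartheta)_T<\infty$ a.s., the following statements hold.*

(1) *The dual measures are exactly the measures $Z^\vartheta_TL_T\cdot P$ with $L\in\mathcal O$ and $E[Z^\vartheta_TL_T]=1$.*

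(2) *These conditions are equivalent:*

- (a) *a dual measure exists;*
- (b) *$Z^\vartheta$ is maximal;*
- (c) *$V(Z^\vartheta_T)\ge\varepsilon Z^\vartheta$ for some $\varepsilon>0$;*
- (d) *$Z^\vartheta$ is a martingale under some $P'\in\mathbf S_0$;*
- (e) *the measures $P'$ in* (d) *form a dense $G_\delta$ subset of $\mathbf S_0$.*

*For each such $P'$, the measure $Z^\vartheta_T\cdot P'$ is dual.*

(3) *The measure with $P$-density $Z^\vartheta_T/E[Z^\vartheta_T|\mathcal F_0]$ is dual if and only if $Z^\vartheta$ is a $P$-martingale.*

PROOF. Write $Z=Z^\vartheta$. The necessity of $\Lambda(\vartheta)_T<\infty$ and statement (1) follow from Girsanov's theorem and Proposition 2.3.

By (1), conditions (a), (b) and (c) are (i), (ii) and (iii) of Theorem 3.3 for the single process $Z$. The elements of $\mathbf S_0$ are the measures $L_T\cdot P$ with $L\in\mathcal O$ a martingale. Hence (d) implies that $Z_T\cdot P'$ is dual, and (e) ⇒ (d) ⇒ (a).

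Assume (a), and let $L^1_T\cdot P\in\mathbf S_0$. The process $L$ in Theorem 3.3(iv) defines a measure as in (d), and

$$E|L_T-L^1_T|=2E(L^1_T-L_T)^+\le2E[L^1_T;\tau<T].$$

The right side tends to zero with $\eta$, which proves density. On $\mathbf S_0$, the function $P'\mapsto E_{P'}[Z_T]$ is lower semicontinuous and at most $1$. The set where it equals $1$ is therefore a $G_\delta$. This proves (e).

For (3), put $m=E[Z_T|\mathcal F_0]\le1$. If the measure is dual, then (1) gives $L\in\mathcal O$ with $L_T=1/m$. Since $E[L_T]\le1$, we get $m=1$. The converse is (1) with $L=1$. □

REMARK 4.2. Suppose that $\vartheta$ is $H$-integrable and $\vartheta^\top\cdot H$ is exponentially special. Then

$$\exp\big(\vartheta^\top\cdot H-\widetilde K(\vartheta)\big)=\mathcal E\Big(\vartheta^\top\cdot H^c+\frac{e^{\vartheta^\top x}-1}{1+W(\vartheta)}*(\mu-\nu)\Big),$$

where $\widetilde K(\vartheta)$ is the exponential compensator; cf. KS, Theorem 2.19, and EPS (4.6). This is a density with coefficients $(\vartheta,Y^\vartheta)$, so $\Lambda(\vartheta)_T<\infty$. Comparing continuous parts and jumps shows that it equals $Z^\vartheta$. The theorem of EPS is thus the case $L=1$ of (1).

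The integrability assumption of EPS is not necessary either. If $H_t-t^{1/4}$ is a Brownian motion and $\vartheta_t=t^{-1/3}1_{\{t>0\}}$, then $\vartheta$ is not $H$-integrable, but $Z^\vartheta$ is a martingale.

The proof of Theorem 4.1 did not use the form of the Girsanov pair, so it also gives the following.

COROLLARY 4.3. *A triplet is the triplet of $H$ under some equivalent measure if and only if it has the form (2.3) for a Girsanov pair with $\Lambda_T<\infty$ a.s. and $Z$ maximal.*

2. We now ask for one measure $P'$ that serves many parameters. Let

$$\mathcal U=\{\vartheta\in\mathbb R^d:e^{\vartheta^\top x}1_{\{|x|>1\}}*\nu_T<\infty\text{ a.s.}\}.$$

This set is convex, and Remark 4.2 applies to each of its elements.

THEOREM 4.4. (1) *If each of countably many parameters has a dual measure, then all their densities $Z^\vartheta$ are martingales under one $P'\in\mathbf S_0$.*

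(2) *Let $\Theta$ be a $\sigma$-compact subset of the interior of $\mathcal U$. All $Z^\vartheta$, $\vartheta\in\Theta$, are martingales under one $P'\in\mathbf S_0$ if and only if $\int Z^\vartheta\pi(d\vartheta)$ is maximal for every probability $\pi$ carried by a compact subset of $\Theta$.*

*In both cases such measures $P'$, when they exist, are dense in $\mathbf S_0$.*

PROOF. Both statements follow from Theorem 3.3, with density proved as above, once we know that a compact subset $\Theta'$ of the interior of $\mathcal U$ indexes a compact family.

The set $\Theta'$ lies in the interior of a polytope with vertices $\vartheta_1,\dots,\vartheta_m\in\mathcal U$. Outside one null set, the expression

$$\widetilde K(\vartheta)=\vartheta^\top B+\tfrac12\vartheta^\top C\vartheta+(e^{\vartheta^\top x}-1-\vartheta^\top h(x))1_{J^c}*\nu+\sum_{s\le\cdot}\big(\log(1+W(\vartheta)_s)-\vartheta^\top\Delta B_s\big)$$

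is finite on the polytope, and each of its terms is convex in $\vartheta$. It is therefore continuous on $\Theta'$. For a fixed interior point $\vartheta_0$, convexity also bounds $|\widetilde K(\vartheta)|$ on $\Theta'$ by a constant times $\sum_{i=0}^m|\widetilde K(\vartheta_i)|$. This process is predictable and càdlàg, hence locally bounded.

Since $e^{\vartheta^\top H}\le\sum_{i=1}^me^{\vartheta_i^\top H}$, we obtain $\sup_{\Theta'}Z^\vartheta\le R\sum_{i=1}^mZ^{\vartheta_i}$ with $R$ locally bounded. □

3. The next result measures the gap between the martingale assumption and maximality, and shows that mixtures cannot be omitted from Theorem 4.4. For continuous $H$ and $P'\in\mathbf S_0$, put

$$\Theta(P')=\{\vartheta\in\mathbb R^d:Z^\vartheta\text{ is a }P'\text{-martingale}\},\qquad\Theta^*=\{\vartheta\in\mathbb R^d:\mathbf S_\vartheta\ne\varnothing\}.$$

THEOREM 4.5. (1) *A pair $(G,G^*)$ of subsets of $\mathbb R^d$ equals $(\Theta(P),\Theta^*)$ for some continuous semimartingale if and only if both are $G_\delta$ sets and $0\in G\subset G^*$.*

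(2) *For every uncountable Borel set $\Theta\subset\mathbb R^d$, there is a continuous semimartingale with $\Theta^*=\mathbb R^d$ such that no $P'\in\mathbf S_0$ satisfies $\Theta\subset\Theta(P')$.*

PROOF. (a) *Necessity in* (1). The inclusions are clear. The functions

$$\vartheta\mapsto E[Z^\vartheta_T],\qquad \vartheta\mapsto E\Big[\frac{V_t(Z^\vartheta_T)}{Z^\vartheta_t}\Big]=\sup_{L\in\mathcal O}E\Big[\frac{Z^\vartheta_TL_T}{Z^\vartheta_tL_t}\Big]$$

are lower semicontinuous and at most $1$. The first equals $1$ exactly on $\Theta(P)$. By Theorem 3.3 and its proof, the second equals $1$ for all rational $t<T$ exactly on $\Theta^*$. Both sets are therefore $G_\delta$.

(b) *A class of models.* We stop a Brownian motion by sequential tests of its drift, in the spirit of the tests of power one of Robbins (1970). Let $\mathsf W$ be a $d$-dimensional Brownian motion. For times $1=s_0<s_1<\cdots\uparrow\infty$, put

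$$\overline{\mathsf W}_n=\frac{\mathsf W_{s_n}-\mathsf W_{s_{n-1}}}{s_n-s_{n-1}}.$$

Given $s_{n-1}$, we choose a radius $r_n\in(0,1/n]$, and then $s_n\ge s_{n-1}+1$ so large that

$$P(|\overline{\mathsf W}_n|>r_n/2)\le8^{-n}.\tag{4.2}$$

Let $g_1,g_2,\dots$ be independent discrete random variables with laws $p_n$, independent of $\mathsf W$. Let $(\mathcal G_s)$ be the usual filtration generated by $\mathsf W$ and by revealing $g_n$ at time $s_{n-1}$.

Below, $\kappa$ will be the first $n\ge1$ at which a certain condition on $g_n$ and $\mathsf W|_{[0,s_n]}$ holds, and it will be $P$-a.s. finite. Set

$$\mathcal F_t=\mathcal G_{t/(T-t)},\qquad H_t=\mathsf W_{s_\kappa\wedge(t/(T-t))},\qquad0\le t\le T.$$

Then $H$ is a continuous local martingale on $[0,T]$. It is reduced by stopping at the time corresponding to $s_n$ on $\{\kappa>n\}$, and at $T$ otherwise.

Let $q=(q_n)$ be laws equivalent to the $p_n$. Write $P^{\vartheta,q}$ for the law under which $\mathsf W$ has drift $\vartheta$ and the $g_n$ have laws $q_n$, with the same independence. The process $L$ that starts at $1$ and is multiplied by $q_n(g_n)/p_n(g_n)$ when $g_n$ is revealed, for $n\le\kappa$, belongs to $\mathcal O$. Summing over the events $\{\kappa=n\}$ gives

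$$E[Z^\vartheta_TL_T]=P^{\vartheta,q}(\kappa<\infty).\tag{4.3}$$

(c) *Sufficiency in* (1). Write $G=\bigcap_jU_j$ and $G^*=\bigcap_jU_j^*$ with open sets $U_j\subset U_j^*$. Let $g_n\in\{0,1\}$ with $p_n(1)=4^{-n}$. Put $\iota=1+\lfloor|\mathsf W_1|\rfloor$, and let $\mathsf B_n$ be the closed ball with center $\overline{\mathsf W}_n$ and radius $r_n$. Define

$$\kappa=\inf\{n:\ \mathsf B_n\subset U_\iota,\ \text{ or }\ g_n=1\text{ and }\mathsf B_n\subset U_\iota^*\}.$$

Under $P^{\vartheta,q}$, (4.2) shows that $\vartheta\in\mathsf B_n$ for all large $n$ almost surely, and for all $n$ with positive probability. The index $\iota$ is independent of the balls and of the $g_n$, and it takes every positive integer value with positive probability.

If $\vartheta\in G$, then $\kappa<\infty$ a.s. under $P^{\vartheta,p}$. In particular this holds under $P$. If $\vartheta\notin G$, then with positive $P^{\vartheta,p}$-probability $\vartheta\notin U_\iota$, every ball contains $\vartheta$, and all $g_n$ vanish. On that event $\kappa=\infty$. By (4.3), $\Theta(P)=G$.

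If $\vartheta\in G^*$, choose $q_n(1)=1/2$. Then (4.3) equals $1$, so $\vartheta\in\Theta^*$.

Finally, let $\vartheta\notin G^*$ and suppose that $Q\in\mathbf S_\vartheta$. Under $Q$, Lévy's theorem allows us to continue $\mathsf W_{\cdot\wedge s_\kappa}$, on an extension of the space, to a Brownian motion with drift $\vartheta$. With positive probability, $\vartheta\notin U^*_\iota$ and all balls formed from the continued process contain $\vartheta$. These are the original balls for $n\le\kappa$, so $\kappa=\infty$ on this event. This contradicts $Q\sim P$.

(d) *Proof of* (2). The set $\Theta$ contains a Cantor set, so it carries a nonatomic probability $\pi$ supported in some ball $\{|\vartheta|\le R\}$. Choose $r_n$ so small that

$$e^{R^2s_{n-1}}\sup_y\pi\{\vartheta:|\vartheta-y|\le2r_n\}\le64^{-n}.\tag{4.4}$$

Let $p_n$ be a law on $\mathbb Q^d$ that charges every point and has $p_n(0)=1/2$. Put

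$$\kappa=\inf\{n:|\overline{\mathsf W}_n-g_n|\le r_n\}.$$

Given $\vartheta$, choose $q_n$ with mass at least $1/2$ at a point within $r_n/2$ of $\vartheta$. For $\vartheta=0$ take $q=p$. Under $P^{\vartheta,q}$ the trials are independent, and each succeeds with probability at least $7/16$. Thus $\kappa$ is $P$-a.s. finite, and $\Theta^*=\mathbb R^d$ by (4.3).

Now let $P'\in\mathbf S_0$, and let $\zeta_n^\vartheta$ be the value of $Z^\vartheta$ at the time corresponding to $s_n$. Under $P'$, the process $\mathsf W_{\cdot\wedge s_\kappa}$ is still a stopped Brownian motion. So $E_{P'}[\zeta_n^\vartheta]=1$ and $E_{P'}[(\zeta^\vartheta_n)^2]\le e^{|\vartheta|^2s_n}$.

On $\{\kappa=n\}$, either $|\overline{\mathsf W}_n-\vartheta|>r_n$ or $|g_n-\vartheta|\le2r_n$. Apply Girsanov's theorem and (4.2) to the first event, and note that the second belongs to $\mathcal G_{s_{n-1}}$. This gives

$$E_{P'}[Z^\vartheta_T;\kappa=n]\le8^{-n}+E_{P'}[\zeta^\vartheta_{n-1};|g_n-\vartheta|\le2r_n].$$

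By the Cauchy–Schwarz inequality under $\pi\otimes P'$ and by (4.4), the $\pi$-integral of the last term is at most $8^{-n}$. Summing over $n$,

$$\int E_{P'}[Z^\vartheta_T]\,\pi(d\vartheta)\le2/7<1.$$

Hence $\Theta\not\subset\Theta(P')$. □

REMARK 4.6. With $G=\{0\}$ and $G^*=\mathbb R^d$, the martingale assumption of EPS fails for every nonzero constant parameter, while every such parameter has a dual measure.

**5. Applications: Option prices and volatility models.** 1. The duality between prices survives in two forms when $Z^\vartheta$ is only maximal.

THEOREM 5.1. *Assume that $\vartheta$ has a dual measure.*

(1) *For every random variable $f\ge0$,*

$$\sup_{P'\in\mathbf S_0}E_{P'}[Z^\vartheta_Tf]=\sup_{Q\in\mathbf S_\vartheta}E_Q[f].$$

(2) *For any bounded random variables $\xi_1,\dots,\xi_m$, there is a dual measure $Q$ such that*

$$E[\xi_i]=E_Q[\xi_i/Z^\vartheta_T],\qquad i=1,\dots,m.$$

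PROOF. By Theorem 3.3(iv) and Fatou's lemma, both sides in (1) equal $\sup_{L\in\mathcal O}E[Z^\vartheta_TL_Tf]$.

For (2), let $\Phi(P')=(E_{P'}[\xi_i])_{i\le m}$, and let $\mathbf G$ be the convex set of measures in Theorem 4.1(2)(d). The convex set $\Phi(\mathbf G)$ is dense in the convex set $\Phi(\mathbf S_0)\subset\mathbb R^m$, so it contains the relative interior of that set. It suffices to show that $\Phi(P)$ lies in this relative interior. We can then choose $P'\in\mathbf G$ with $\Phi(P')=\Phi(P)$ and take $Q=Z^\vartheta_T\cdot P'$.

Otherwise, a supporting hyperplane gives a linear combination $\xi\ge0$ of $1,\xi_1,\dots,\xi_m$ such that $E_{P'}[\xi]$ is nonconstant on $\mathbf S_0$ and is largest at $P$. Put $V=V(\xi)$ and take $X$ from Proposition 3.1. By Lemma 3.2 and the proof of (1), $E[V_0]=E[\xi]$. Hence

$$E[X_T]\le E[V_0]=E[V_T],$$

and so $X=V$. Thus $X$ is bounded, and by Lemma 2.2 it is a martingale under every $P'\in\mathbf S_0$. It follows that $E_{P'}[\xi]=E[X_0]$ is constant, a contradiction. □

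For example, let the prices $S^i=e^{H^i}$ be local martingales and take $\vartheta=\mathbf e_1$, so that $Z^\vartheta=S^1$. If $S^1$ is maximal, (1) relates the swap option to a put:

$$\sup_{P'\in\mathbf S_0}E_{P'}[(S^1_T-S^2_T)^+]=\sup_{Q\in\mathbf S_\vartheta}E_Q[(1-e^{H^2_T-H^1_T})^+].$$

By (2), for finitely many strikes $K$ there is one dual measure for which the put–call duality

$$E[(K-S^1_T)^+]=K\,E_Q[(1/S_T^1-1/K)^+]$$

holds with the original measure $P$ on the left. Finiteness is essential in (2): applied to all the claims $Z^\vartheta_T\wedge n$, the identity would force $E[Z^\vartheta_T]=1$.

2. In particular diffusion models, a change of the volatility drift can turn a strict local martingale into a martingale; see Sin (1998) and Biagini, Föllmer and Nedelcu (2014). Condition (c) of Theorem 4.1 gives a general result of this kind, with jumps and without Markov or growth assumptions.

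Let the *factor* $v$ be an $\mathbb R^m$-valued semimartingale with differential characteristics $(b^v,c^v,F^v)$. Let $M$ be the part of $v^c$ orthogonal to $H^c$, and write $\langle M\rangle=\int c^\perp_t\,dt$. We assume that $c^\perp$ is invertible, and consider the condition

$$|b^v|+\|c^v\|+\int(|y|^2\wedge1)F^v(dy)+\|(c^\perp)^{-1}\|\le\phi(|v_-|),\qquad d\Lambda(\vartheta)\le\phi(|v_-|)\,dt,\tag{5.1}$$

where $\phi:[0,\infty)\to[1,\infty)$ is any increasing function.

THEOREM 5.2. *Every parameter that satisfies (5.1) for some $\phi$ has a dual measure. Suppose that (5.1) holds on each compact subset of the interior of $\mathcal U$, with $\phi$ depending on the subset. Then, for a dense set of $P'\in\mathbf S_0$, all $Z^\vartheta$ with $\vartheta$ in the interior of $\mathcal U$ are $P'$-martingales.*

PROOF. Fix $\phi$, $t<T$ and $r\ge1$. We steer $v$ from the ball of radius $r$ into the unit ball and try to keep it near there. Put

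$$\delta(\varrho)=\frac1{2\lambda\phi(\varrho+1)},$$

where the constant $\lambda$, fixed below, depends only on $m$ and $h$. Let $\varrho_0=r$ and $\varrho_i=1$ for $i\ge1$. Define $t_0=t$, $t_{i+1}=t_i+\delta(\varrho_i)$, and

$$\sigma=\inf\{s\ge t:|v_s|\ge r+1\}\wedge T.$$

Let $\alpha=-v_{t_i}/\delta(\varrho_i)$ on $(t_i,t_{i+1}]\cap(t,\sigma]$, and $\alpha=0$ elsewhere. Set

$$K=((c^\perp)^{-1}\alpha)^\top\cdot M,\qquad L=\mathcal E(K)\in\mathcal O.$$

The process $L$ does not depend on $\vartheta$.

Let $\vartheta$ satisfy (5.1), and put $N'=1_{(t,\sigma]}\cdot N^\vartheta+K$. The compensator of $\langle N'^c\rangle+\sum(1-\sqrt{1+\Delta N'})^2$ is $1_{(t,\sigma]}\cdot\Lambda(\vartheta)+\langle K\rangle$, which is bounded. Boundedness of this compensator implies that $\mathcal E(N')$ is a martingale [Jacod (1979), Theorem 8.25]. Let $\widetilde Q=\mathcal E(N')_T\cdot P$. Since $[N^\vartheta,K]=0$,

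$$E[Z^\vartheta_TL_T|\mathcal F_t]\ge Z^\vartheta_t\,\widetilde Q(\sigma=T|\mathcal F_t).\tag{5.2}$$

Put $\tilde v=v-\int\alpha\,ds$. On $(t,\sigma]$, the first $\widetilde Q$-characteristic of $\tilde v$ has the increments of

$$\int b^v\,ds+\langle v^c,(N^\vartheta)^c\rangle+\Big(\sum h(\Delta v)\Delta N^\vartheta\Big)^p.$$

On the same interval, the $\widetilde Q$-compensator of $\sum(|\Delta v|^2\wedge1)$ has the increments of the $P$-compensator of $\sum(1+\Delta N^\vartheta)(|\Delta v|^2\wedge1)$. With $z=\sqrt{1+\Delta N^\vartheta}-1$, we have

$$1+\Delta N^\vartheta\le2+2z^2,\qquad|h(\Delta v)\Delta N^\vartheta|\le\text{const}\cdot\big(z^2+(|\Delta v|^2\wedge1)\big).$$

Together with (5.1) and the Kunita–Watanabe inequality, these estimates bound the drift rate, diffusion rate and truncated second jump moment of $\tilde v$ under $\widetilde Q$ by a constant times $\phi(|v_-|)$.

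Fix $f\in C_b^2(\mathbb R^m)$ with $f\ge0$, $f(0)=0$ and $f(y)=1$ for $|y|\ge1$. By Itô's formula, the $\widetilde Q$-drift rate of $f(\tilde v-\tilde v_{t_i})$ on $(t_i,\sigma]$ is at most $\lambda\phi(|v_-|)$, with $\lambda$ independent of $\alpha$, $\vartheta$ and $\phi$. This fixes $\lambda$.

Suppose that $t_i<\sigma$ and $|v_{t_i}|\le\varrho_i$. Call step $i$ *successful* if $|\tilde v-\tilde v_{t_i}|<1$ on $[t_i,t_{i+1}\wedge\sigma]$. On that interval,

$$v_s=\frac{t_{i+1}-s}{t_{i+1}-t_i}\,v_{t_i}+\tilde v_s-\tilde v_{t_i},$$

so $|v|<\varrho_i+1$ until the step fails. By optional stopping, the conditional probability of failure is at most $\lambda\phi(\varrho_i+1)\delta(\varrho_i)=1/2$. After a success, either $\sigma=T\le t_{i+1}$, or $t_{i+1}<\sigma$ and $|v_{t_{i+1}}|<1$.

There are at most $2+T/\delta(1)$ steps. Therefore

$$\widetilde Q(\sigma=T|\mathcal F_t)\ge\varepsilon:=2^{-2-T/\delta(1)}\qquad\text{on }\{|v_t|\le r\}.$$

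The constant $\varepsilon$ does not depend on $t$ or $r$. Letting $r\to\infty$ in (5.2) gives condition (c) of Theorem 4.1.

For a compact set of parameters with a common $\phi$, both $L$ and $\varepsilon$ are common as well. We may then integrate the bound obtained from (5.2) against any $\pi$, which gives condition (iii) of Theorem 3.3. Theorem 4.4 completes the proof. □

EXAMPLE 5.3. Let $F$ be a compactly supported probability on $\mathbb R^d$ with $F(\{0\})=0$, and let $\rho\in\mathbb R^d$ satisfy $\int\rho^\top x\,F(dx)<0$. Let $\mathsf W$ be a real Brownian motion and $\varsigma\ge0$. Let $H$ be the pure jump process whose jump sizes are independent with law $F$ and whose jumps occur at rate $e^{v_{t-}}$, where

$$v=\rho^\top H+\varsigma\mathsf W.$$

We use the filtration generated by $H$ and $\varsigma\mathsf W$. Along its jump times, $\rho^\top H$ is a random walk with negative drift. The rate is thus pathwise bounded, and there is no explosion. Here $\mathcal U=\mathbb R^d$ and

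$$d\Lambda(\vartheta)=e^{v_-}\int(1-e^{\vartheta^\top x/2})^2F(dx)\,dt.$$

Summing the likelihood over the number of jumps shows that $E[Z^\vartheta_T]$ is the probability of finitely many jumps on $[0,T]$ in the model with jump intensity $e^{v_-}e^{\vartheta^\top x}F(dx)$. Suppose that

$$\int\rho^\top x\,e^{\vartheta^\top x}F(dx)>0.\tag{5.3}$$

This holds for large multiples of $\rho$ whenever $F(\rho^\top x>0)>0$.

In the tilted model, the random walk $\mathsf S_n$ then has positive drift. The rate after $n$ jumps is at least $\chi e^{\mathsf S_n}$ on $[0,T]$, where $\chi>0$ is a function of $\mathsf W$. If $\mathsf e_n$ are the independent standard exponential variables that generate the jump times, explosion occurs before $T$ on the event $\{\sum_n\mathsf e_ne^{-\mathsf S_n}<\chi T\}$. This event has positive probability, because $\sum_ne^{-\mathsf S_n}<\infty$. Under (5.3), $Z^\vartheta$ is therefore a strict local martingale, and the theorem of EPS does not apply.

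If $\varsigma>0$, Theorem 5.2 nevertheless gives dual measures for all $\vartheta\in\mathbb R^d$. They can all be taken to be Esscher transforms of one $P'\in\mathbf S_0$ arbitrarily close to $P$. If $\varsigma=0$, martingale representation (JS III.4.37) gives $\mathcal O=\{1\}$, and no parameter satisfying (5.3) has a dual measure. So the nondegeneracy assumption in Theorem 5.2 cannot be dropped.

## REFERENCES

BIAGINI, F., FÖLLMER, H. and NEDELCU, S. (2014). Shifting martingale measures and the birth of a bubble as a submartingale. *Finance Stoch.* **18** 297–326.

CARR, P., FISHER, T. and RUF, J. (2014). On the hedging of options on exploding exchange rates. *Finance Stoch.* **18** 115–144.

ČERNÝ, A. and RUF, J. (2023). Simplified calculus for semimartingales: Multiplicative compensators and changes of measure. *Stochastic Process. Appl.* **161** 572–602.

CRIENS, D. and GLAU, K. (2018). Absolute continuity of semimartingales. *Electron. J. Probab.* **23**. arXiv:1706.04944.

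CUCHIERO, C., KLEIN, I. and TEICHMANN, J. (2016). A new perspective on the fundamental theorem of asset pricing for large financial markets. *Theory Probab. Appl.* **60** 561–579.

DELBAEN, F. and SCHACHERMAYER, W. (1995). The no-arbitrage property under a change of numéraire. *Stochastics Stochastics Rep.* **53** 213–226.

DELBAEN, F. and SCHACHERMAYER, W. (1997). The Banach space of workable contingent claims in arbitrage theory. *Ann. Inst. H. Poincaré Probab. Statist.* **33** 113–144.

EBERLEIN, E., PAPAPANTOLEON, A. and SHIRYAEV, A. N. (2009). Esscher transform and the duality principle for multidimensional semimartingales. *Ann. Appl. Probab.* **19** 1944–1971.

EL KAROUI, N. and QUENEZ, M.-C. (1995). Dynamic programming and pricing of contingent claims in an incomplete market. *SIAM J. Control Optim.* **33** 29–66.

FAN, K. (1953). Minimax theorems. *Proc. Natl. Acad. Sci. USA* **39** 42–47.

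JACOD, J. (1979). *Calcul Stochastique et Problèmes de Martingales. Lecture Notes in Math.* **714**. Springer, Berlin.

JACOD, J. and SHIRYAEV, A. N. (2003). *Limit Theorems for Stochastic Processes*, 2nd ed. Springer, Berlin.

KALLSEN, J. and SHIRYAEV, A. N. (2002). The cumulant process and Esscher's change of measure. *Finance Stoch.* **6** 397–428.

KARATZAS, I. and KARDARAS, C. (2015). Optional decomposition for continuous semimartingales under arbitrary filtrations. *Electron. Commun. Probab.* **20**. arXiv:1501.04274.

KARDARAS, C. (2015). Valuation and parities for exchange options. *SIAM J. Financial Math.* **6** 140–157.

KARDARAS, C. (2024). Stochastic integration with respect to arbitrary collections of continuous semimartingales and applications to mathematical finance. *Ann. Appl. Probab.* **34**. arXiv:1908.03946.

KRAMKOV, D. O. (1996). Optional decomposition of supermartingales and hedging contingent claims in incomplete security markets. *Probab. Theory Related Fields* **105** 459–479.

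PERKOWSKI, N. and RUF, J. (2015). Supermartingales as Radon–Nikodym densities and related measure extensions. *Ann. Probab.* **43** 3133–3176.

ROBBINS, H. (1970). Statistical methods related to the law of the iterated logarithm. *Ann. Math. Statist.* **41** 1397–1409.

SIN, C. A. (1998). Complications with stochastic volatility models. *Adv. in Appl. Probab.* **30** 256–268.
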